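\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\oP}{\mathcal P}
\newcommand{\oQ}{\mathcal Q}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\oE}{\mathcal E}
\newcommand{\QC}{\mathcal{QC}}
\newcommand{\QO}{\mathcal{QO}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\ka}{\varkappa}
\newcommand{\ot}{\otimes}
\newcommand{\gl}[2]{\mathbin{{}_{#1}{\circ}_{#2}}}
\newcommand{\cs}{\mathbin{\#_2}}
\newcommand{\csp}{\mathbin{\#_2'}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
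\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}{Corollary}[theorem]

\title{Beilinson--Drinfeld structures for arbitrary modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubek, Jur\v co, Peksov\'a and Pulmann showed that a nondegenerate connected sum on a modular operad turns Barannikov's space of formal functions into a Beilinson--Drinfeld algebra. We determine to what extent this hypothesis is needed. Up to homotopy it can be dropped: for every modular operad, the space of formal functions is a deformation retract of a Beilinson--Drinfeld algebra. On the space itself it is necessary: for a faithful modular operad and an infinite-dimensional space of fields, the leading term of any compatible product comes from a connected sum. We also find the form of the lower terms. As applications, we show that the product for the quantum closed operad is unique up to scale, and that there is no Beilinson--Drinfeld structure for the homology of the Deligne--Mumford spaces.
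\end{abstract}

\section{Introduction}

The Batalin--Vilkovisky (BV) formalism uses three operations on functions of fields: an odd Laplacian $\Delta$, an odd bracket and a commutative product. The first two suffice to write the quantum master equation
\begin{equation}\label{eq:QME}
(d+\Delta)S+\tfrac12\{S,S\}=0,
\end{equation}
and the third is needed to exponentiate its solutions. Barannikov \cite{Bar} constructed $\Delta$ and the bracket on a space $\Fun(\oP,\oQ)$ attached to any modular operad $\oP$ and any odd modular operad $\oQ$. The main case is the endomorphism operad $\oQ=\oE_V$ of an odd symplectic space $V$.

The product was supplied by Doubek, Jur\v co, Peksov\'a and Pulmann \cite{DJPP}, for operads which carry a \emph{connected sum} $(\#_2,\#_1)$. If the connected sum is nondegenerate, meaning that $\#_1$ is injective, they show that $\Fun(\oP,\oQ)$ is a Beilinson--Drinfeld (BD) algebra over $\Bbbk[[\ka]]$ and that \eqref{eq:QME} is equivalent to $(d+\Delta)e^{S/\ka}=0$.

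The aim of this paper is to find out what happens when no connected sum is given. We first remove both hypotheses up to homotopy. Every modular operad is a deformation retract of one with a nondegenerate connected sum. Hence, for \emph{all} $\oP$ and $\oQ$, the space $\Fun(\oP,\oQ)$ is a deformation retract of a BD algebra with the same moduli of solutions of \eqref{eq:QME}, and the equation has an exponential form there (Theorem \ref{thm:model}).

We then prove a converse to the theorem of \cite{DJPP}. Let $V$ be infinite-dimensional, and let $\oP$ be faithful, in the sense that no nonzero element is killed by all gluings at one of its legs. Then $\Fun(\oP,\oE_V)$ can be made into a BD algebra, compatibly with the weight grading, \emph{if and only if} $\oP$ has a nondegenerate connected sum (Theorem \ref{thm:converse}). The product is given for a single $V$ and is not assumed natural or equivariant in any sense. For an arbitrary $\oP$, the same holds for products invariant under linear Hamiltonian vector fields. Examples show that these assumptions cannot be omitted.

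The connected sum is recovered as the leading term $YZ$ of the product. In the faithful case we show that, modulo constants, the whole product has the form
\[
Y\star Z\equiv YZ+\lambda_Y Z+(-1)^{|Y||Z|}\lambda_Z Y+(-1)^{|Y|}\varepsilon\{Y,Z\},
\]
where $\lambda$ vanishes on brackets, and $\varepsilon=0$ if $\oP$ is evenly graded (Theorem \ref{thm:lower}). It follows that the usual product is, up to scale, the only weight-preserving one for the quantum closed operad. For the homology of the Deligne--Mumford spaces, and for that of the moduli spaces of surfaces with parametrized boundary, there is no BD algebra structure at all.

The connected sum of modular operads was announced by Peksov\'a \cite{Pek}, and for open surfaces it also appears in work of Berger and Kaufmann \cite{BK}. Ulmer \cite{Ulm} uses BD algebras of cyclic words in open-closed string field theory. BV algebras coming from disjoint union are due to Kaufmann, Ward and Z\'u\~niga \cite{KWZ}, with a homotopy version by Kaufmann and Ward \cite{KW}. All these works go from an operadic or combinatorial operation to a product. The sources of our methods are discussed in Remarks \ref{rem:lit1} and \ref{rem:lit2}.

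\subsection{Notations and conventions}
We follow the conventions of \cite{DJPP}. The ground field $\Bbbk$ has characteristic zero, vector spaces and their subspaces are $\mathbb Z$-graded, and differentials raise the degree by one. Infinite products are taken degreewise. Elements in formulas are homogeneous, and signs obey the Koszul rule. We write $[n]=\{1,\dots,n\}$, and $W^{\ot C}$ for the tensor power indexed by a finite set $C$.

\section{Modular operads with and without a connected sum}

A \textbf{modular operad} \cite{GK} consists of dg vector spaces $\oP(C,G)$, functorial in bijections of the finite set $C$ of \emph{legs}. The \emph{genus} $G\in\frac12\mathbb Z_{\ge0}$ is subject to
\[
\chi:=2G-2+\card C>0 .
\]
There are compositions $\gl ab$, which glue legs of two elements and add the genera, and self-compositions $\circ_{ab}$, which glue two legs of one element and raise the genus by one. They are equivariant and symmetric chain maps, and gluings along two disjoint pairs of legs commute. In an \textbf{odd modular operad} the gluings have degree $1$ and anticommute. We use the same symbols in both cases, with $x\gl ab y$ standing for $\gl ab(x\ot y)$.

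\subsection{Connected sum}

\begin{definition}[\cite{DJPP}]
A \textbf{connected sum} on a modular or odd modular operad consists of degree $0$ chain maps
\[
\#_2\colon\oP(C,G)\ot\oP(C',G')\to\oP(C\sqcup C',G+G'+1),\qquad \#_1\colon\oP(C,G)\to\oP(C,G+2)
\]
with the following properties.
\begin{itemize}[leftmargin=4.2em,itemsep=0pt]
\item[(CS1)] Both maps commute with relabellings of legs.
\item[(CS2)] $x\cs y=(-1)^{|x||y|}y\cs x$.
\item[(CS3)] $\#_2$ is associative and $(\#_1x)\cs y=\#_1(x\cs y)$.
\item[(CS4)] $\circ_{ab}\#_1=\#_1\circ_{ab}$.
\item[(CS5a)] $\circ_{ab}(x\cs y)$ equals $(\circ_{ab}x)\cs y$ if $a,b$ are legs of $x$, and equals $\#_1(x\gl ab y)$ if $a$ is a leg of $x$ and $b$ a leg of $y$.
\item[(CS5b)] $(\#_1x)\gl ab y=\#_1(x\gl ab y)$.
\item[(CS6)] $x\gl ab(y\cs z)=(x\gl ab y)\cs z$ if $b$ is a leg of $y$.
\end{itemize}
We call it \textbf{nondegenerate} if $\#_1$ is injective.
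\end{definition}

The remaining cases listed in \cite{DJPP} follow by symmetry. Every operad has the degenerate connected sum $\#_2=0$, $\#_1=0$.

To treat products which respect no grading by genus, we need a variant. The gluings extend to the spaces $\hP(C)=\prod_G\oP(C,G)$. A \textbf{generalized connected sum} is a family of degree $0$ chain maps $\#_2,\#_1$ on these spaces which satisfies (CS1)--(CS6), with no condition on the genus.

\subsection{Resolution by a nondegenerate connected sum}

In this subsection $\oP$ may be even or odd. Let $\sT\oP(C,G)$ be spanned by formal products $\ka^kx_1\cdots x_r$, multilinear and graded-commutative in the $x_i\in\oP(C_i,G_i)$, where
\[
k\ge0,\qquad r\ge1,\qquad C=C_1\sqcup\dots\sqcup C_r,\qquad G=\sum_iG_i+r-1+2k .
\]
Such a product satisfies
\begin{equation}\label{eq:chi}
\chi=\sum_i\chi_i+4(r-1+k).
\end{equation}
Let $\#_2$ be concatenation and let $\#_1$ be multiplication by $\ka$. The gluings are $\ka$-linear. If $\Pi,\Pi'$ denote the factors which carry neither $a$ nor $b$, they are given by
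\begin{gather*}
\circ_{ab}(x\,\Pi)=(\circ_{ab}x)\,\Pi,\qquad \circ_{ab}(xy\,\Pi)=\ka\,(x\gl ab y)\,\Pi,\\
(x\,\Pi)\gl ab(y\,\Pi')=(-1)^{|\Pi||y|}(x\gl ab y)\,\Pi\,\Pi' .
\end{gather*}

\begin{lemma}\label{lem:free}
$\sT\oP$ is a modular operad of the same parity as $\oP$, with a nondegenerate connected sum. The functor $\sT$ is left adjoint to forgetting the connected sum.
\end{lemma}
\begin{proof}
Perform two gluings in either order, and at first ignore the powers of $\ka$. If the gluings involve a common factor, the results agree, up to the required sign, by the axioms of $\oP$. Otherwise they agree by the Koszul rule. The powers of $\ka$ also agree, since the power is determined by the genus and the number of factors. Axioms (CS1)--(CS6) and the injectivity of $\#_1$ are visible from the formulas.

Let $f$ be a morphism from $\oP$ to an operad with a connected sum. Its only possible extension is $\ka^kx_1\cdots x_r\mapsto\#_1^k(fx_1\cs\cdots\cs fx_r)$. This map is well defined and preserves the connected sum by (CS1)--(CS3). It preserves self-compositions by (CS4) and (CS5a), and compositions by (CS5b) and (CS6).
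\end{proof}

\begin{theorem}\label{thm:resolution}
Let $\oP$ be a modular or odd modular operad with a connected sum, possibly zero. There is a functorially defined operad $\sR\oP$ with a nondegenerate connected sum, together with morphisms of operads $\eta\colon\oP\to\sR\oP$, $\pi\colon\sR\oP\to\oP$ and a map $h\colon\sR\oP\to\sR\oP$ of degree $-1$, such that
\[
\pi\eta=1,\qquad dh+hd=1-\eta\pi .
\]
The map $\pi$ preserves the connected sum, and $h$ graded-commutes with relabellings and self-compositions. If all $\oP(C,G)$ are finite-dimensional, then so are all $\sR\oP(C,G)$.
\end{theorem}
\begin{proof}
The adjunction of Lemma \ref{lem:free} gives the bar resolution $\mathcal B_j=\sT^{j+1}\oP$, $j\ge0$; see \cite[Section 8.6]{Wei}. It is a simplicial object in operads with a connected sum, augmented to $\oP$. Let $\sR\oP(C,G)$ be the direct sum total complex of the normalized chains of $\mathcal B_\bullet(C,G)$, with $\mathcal B_j$ shifted down by $j$.

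The shuffle map makes normalized chains a lax symmetric monoidal functor \cite[Section 2]{SS}. All the axioms are multilinear, so $\sR\oP$ is an operad with a connected sum, and the augmentation $\pi$ preserves all operations. Normalized $j$-chains can be identified with the intersection of the kernels of the faces $d_1,\dots,d_j$ in $\mathcal B_j$. There $\#_1$ is the restriction of an injective map.

Let $\eta\colon\oP\to\sT\oP=\mathcal B_0$ be the unit of the adjunction. The units $s\colon\mathcal B_j\to\sT\mathcal B_j=\mathcal B_{j+1}$ form an extra degeneracy:
\[
d_0s=1,\qquad d_{l+1}s=sd_l,\qquad ss_l=s_{l+1}s ,
\]
where the middle identity reads $d_1s=\eta\pi$ on $\mathcal B_0$. Thus $s$ descends to the quotient by degenerate simplices and defines the homotopy $h$. Each $s$ is a morphism of operads, so $h$ graded-commutes with relabellings and self-compositions.

Finally, $\mathcal B_j$ is spanned by products nested $j+1$ times. Such an element is degenerate if, on one of the $j$ inner levels, all products have $r=1$ and $k=0$. By \eqref{eq:chi}, any other element has $\chi>4j$. So only finitely many $j$ contribute to a given $(C,G)$. The same formula shows that $\sT$ preserves finite-dimensionality.
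\end{proof}

\begin{remark}\label{rem:lit1}
If one sets $\ka=1$ and forgets the genus, $\sT\oP$ becomes the non-connected extension of $\oP$ considered in \cite{KWZ}, a modular operad in the sense of Schwarz \cite{Sch}. Compare also the free external product of Raynor \cite{Ray}. The proof above applies the standard bar construction to a version of this extension with a parameter.
\end{remark}

\subsection{Faithful modular operads}

From now on $\oP$ is an even modular operad.

\begin{definition}
We call $\oP$ \textbf{faithful} if for every nonzero $x\in\oP(C,G)$ and every $a\in C$ there is an element $q$ of $\oP$, with a leg $b$, such that $x\gl ab q\ne0$.

A \textbf{multiplier} is a homogeneous family of maps $L\colon\hP(C)\to\hP(C\sqcup J)$, for a fixed finite set $J$, which is equivariant in $C$ and satisfies $L(x\gl ab y)=(Lx)\gl ab y$. The multipliers with $J=\emptyset$ form the \textbf{centroid} $Z(\oP)$.
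\end{definition}

By symmetry of the composition, a multiplier also satisfies $L(x\gl ab y)=(-1)^{|L||x|}x\gl ab Ly$. For a generalized connected sum, $\#_1$ and all the maps $x\cs-$ are multipliers.

\begin{lemma}\label{lem:mult}
Let $\oP$ be faithful, and let $x,y$ be elements of $\hP$ with at least one leg each.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Any two multipliers satisfy $LL'x=(-1)^{|L||L'|}L'Lx$.
\item Any two generalized connected sums satisfy $\#_1'(x\cs y)=\#_1(x\csp y)$.
\item If a generalized connected sum is nondegenerate and $x\neq0$, then $x\cs e\ne0$ for some composite $e=q\gl ab q'$ which has at least one leg.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit Koszul signs and write $\circ$ for a composition.

(1) Gluing any $q$ to a leg of $x$ gives
\[
(LL'x)\circ q=L(L'x\circ q)=L'x\circ Lq=L'(x\circ Lq)=(L'Lx)\circ q ,
\]
and faithfulness applies.

(2) Let $u$ have a leg. By (1) and (CS2),
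\[
u\csp(x\cs y)=x\cs(u\csp y)=y\csp(x\cs u)=u\cs(x\csp y).
\]
Contract a leg of $u$ with a leg of $x$. By (CS5a) and (CS5b) we get $u\circ\#_1'(x\cs y)=u\circ\#_1(x\csp y)$ for every $u$.

(3) Choose $u$ with $x\circ u\ne0$. By (CS5a) and nondegeneracy, $x\cs u\ne0$. Repeating this step, we find $u'$ with a leg such that $x\cs u\cs u'\neq0$. The element $q=u\cs u'$ has at least two legs. Faithfulness at one of them gives $q'$ with $x\cs(q\circ q')\ne0$.
\end{proof}

In particular, a nondegenerate connected sum on a faithful operad is determined by $\#_1$, at least on elements which have legs.

\section{Beilinson--Drinfeld structures on formal functions}

\subsection{Formal functions and BD structures}

For a modular operad $\oP$ and an odd modular operad $\oQ$, put
\[
\Fun(\oP,\oQ)=\prod_{n,G}\big(\oP([n],G)\ot\oQ([n],G)\big)^{\Sigma_n}.
\]
We call $n$ the \emph{order} of a component and $n/2+G+1$ its \emph{weight}. The differential is $d=d_\oP\ot1-1\ot d_\oQ$. Barannikov's operations $\Delta$ and $\{-,-\}$ apply a self-composition, respectively a composition, to both factors; we normalize them as in \cite[Section 3.2]{DJPP}. With the differential $d+\Delta$ they make $\Fun(\oP,\oQ)$ a shifted dg Lie algebra. It is convenient to use the graded-symmetric bracket
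\[
(X,Y)=\ad_XY=(-1)^{|X|}\{X,Y\}.
\]

\begin{definition}
A \textbf{BD structure} on $\Fun(\oP,\oQ)$ consists of a graded-commutative associative product $\star$ and an endomorphism $\ka$, both chain maps of degree $0$. We require that $\Delta$ commute with $\ka$, that $\star$ and the bracket be $\ka$-bilinear, and that
\begin{align}
(X,Y\star Z)&=(X,Y)\star Z+(-1)^{(|X|+1)|Y|}\,Y\star(X,Z),\label{eq:leib}\\
\Delta(X\star Y)&=\Delta X\star Y+(-1)^{|X|}X\star\Delta Y+\ka(X,Y).\label{eq:BD}
\end{align}
The structure is \textbf{flat} if $\ka$ is injective. It is \textbf{weighted} if $\star$ adds weights, $\ka$ raises the weight by $2$, and both act termwise on infinite sums of weight components.
\end{definition}

A flat weighted BD structure makes $\Fun(\oP,\oQ)$ a non-unital BD algebra over $\Bbbk[[\ka]]$. The main result of \cite{DJPP} reads as follows.

\begin{theorem}[{\cite[Sections 3.3--3.5]{DJPP}}]\label{thm:DJPP}
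Let $\oP$ and $\oQ$ carry connected sums. Then $\#_2\ot\#_2$, summed over all shuffles of the labels, and $\sharp=\#_1\ot\#_1$ form a weighted BD structure on $\Fun(\oP,\oQ)$. If both connected sums are nondegenerate, this structure is flat, and an element $S$ of degree $0$ solves \eqref{eq:QME} if and only if $(d+\Delta)e^{S/\ka}=0$.
\end{theorem}

The exponential is formed after inverting $\ka$, completing by weight and adjoining a unit.

\subsection{Quantum master equation for an arbitrary modular operad}

\begin{theorem}\label{thm:model}
Let $\oP$ be any modular operad and $\oQ$ any odd modular operad. Then $\Fun(\sR\oP,\sR\oQ)$, formed using the zero connected sums, has a flat weighted BD structure. There are natural maps
\[
\eta\colon\Fun(\oP,\oQ)\rightleftarrows\Fun(\sR\oP,\sR\oQ)\colon\pi
\]
which preserve $d$, $\Delta$, the bracket, the order and the genus, with the following properties.
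\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\pi\eta=1$, and there is a map $\tilde h$ with $d\tilde h+\tilde hd=1-\eta\pi$ and $\Delta\tilde h+\tilde h\Delta=0$.
\item An element $S\in\Fun(\oP,\oQ)$ of degree $0$ solves \eqref{eq:QME} if and only if $(d+\Delta)e^{\eta(S)/\ka}=0$.
\item $\eta$ induces a weak equivalence of Maurer--Cartan simplicial sets. In particular, it is bijective on gauge equivalence classes of solutions of \eqref{eq:QME}.
\end{enumerate}
If $\oP$ and $\oQ$ come with connected sums, possibly degenerate, these can be used in place of the zero ones. Then $\pi$ is also a map of BD structures.
\end{theorem}
\begin{proof}
The BD structure is given by Theorems \ref{thm:resolution} and \ref{thm:DJPP}. Take the maps $\eta\ot\eta$, $\pi\ot\pi$ and
\[
\tilde h=h\ot1-\eta\pi\ot h .
\]
They are equivariant, so they act on invariants. The anticommutator of $d$ and $\tilde h$ is
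\[
(1-\eta\pi)\ot1+\eta\pi\ot(1-\eta\pi)=1-\eta\pi\ot\eta\pi .
\]
Since $h$ and $\eta\pi$ graded-commute with self-compositions, $\tilde h$ anticommutes with $\Delta$. This proves (1). Part (2) follows from Theorem \ref{thm:DJPP} and the injectivity of $\eta$.

For (3), note that the positive integer $\chi$ is preserved by $d+\Delta$ and is additive under the bracket. It therefore defines complete filtrations on both shifted dg Lie algebras. By (1), $\eta$ is a quasi-isomorphism on every term of the filtration. Any such morphism induces a weak equivalence of Maurer--Cartan simplicial sets \cite[Theorem 1.1]{DR}. The last assertion holds because $\pi$ preserves connected sums.
\end{proof}

If we resolve the zero connected sum, then $\ka$ acts by zero on cohomology. Corollary \ref{cor:homotopy} and Theorem \ref{thm:moduli} will show that in general no model has $\ka$ injective on $d$-cohomology.

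\subsection{The symbol of an invariant operation}

Let $V$ be a degreewise finite-dimensional dg vector space with a symplectic form of degree $-1$. Its graded dual $W=V^*$ has a nondegenerate symmetric pairing $\langle-,-\rangle$ of degree $1$. Elements of $W$ will be called \emph{letters}, and $\iota_{ab}$ denotes the contraction of two tensor factors by the pairing. The endomorphism operad is $\oE_V(C,G)=W^{\ot C}$. We scale the pairing so that its gluings are $\frac12\iota_{ab}$. Its connected sum consists of the tensor product and the identity.

From now on $F=\Fun(\oP,\oE_V)$ and, except in Example \ref{ex:finite}, \emph{the space $V$ is infinite-dimensional}.

For $x\in\hP(C)$ and $w\in W^{\ot C}$ define the \emph{monomial} $x[w]=\sum_\sigma\sigma x\ot\sigma w\in F$, where $\sigma$ runs over all bijections $C\to[\card C]$. In this notation
\begin{align}
\Delta\,x[w]&=(-1)^{|x|}\sum_{\{a,b\}\subset C}(\circ_{ab}x)[\iota_{ab}w],\label{eq:delta}\\
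(x[w],y[w'])&=(-1)^{|w||y|+|x|+|y|}\sum_{a\in C,\ b\in C'}(x\gl ab y)[\iota_{ab}(w\ot w')].\label{eq:br}
\end{align}
The operations of Theorem \ref{thm:DJPP}, with the product written as juxtaposition, are
\begin{equation}\label{eq:std}
x[w]\,y[w']=(-1)^{|w||y|}(x\cs y)[w\ot w'],\qquad \sharp\,x[w]=(\#_1x)[w].
\end{equation}

Let $A\subset F$ be the span of the monomials. Its elements are \emph{polynomials}, and those of $K=\hP(\emptyset)$ are \emph{constants}. Every $(n,G)$-component of an element of $F$ is a polynomial. For a finite set $I$, let
\[
A^I=\bigoplus_n\big(\hP(I\sqcup[n])\ot W^{\ot n}\big)^{\Sigma_n}
\]
be the space of polynomials with free legs $I$. A subscript $U$, as in $A_U$ or $A^I_U$, means that all letters lie in the subspace $U\subset W$. For $v\in W$, the derivative $\partial_v\colon A^I\to A^{I\sqcup\{i\}}$ is
\[
\partial_v\,x[w]=(-1)^{(|v|+1)|x|}\sum_{c\in C}x_{c\to i}\,[\iota_{0c}(v\ot w)] .
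\]
Here $v$ occupies the slot $0$, and $x_{c\to i}$ is $x$ with the leg $c$ renamed $i$. For a family $v=(v_i)_{i\in I}$, we fix an order on $I$ and write $\partial_v\colon A\to A^I$ for the composite.

\begin{definition}
A finite family $\psi=(\psi_j)$ of even letters is \textbf{fresh} for a subspace $U$ if it comes with odd letters $\psi_j^*$ such that $\langle\psi_j^*,\psi_l\rangle=\delta_{jl}$, and all $\psi_j,\psi_j^*$ are orthogonal to $U$.
\end{definition}

Two letters of the same parity are always orthogonal. If $U$ is finite-dimensional, there are fresh families of every size. Indeed, $U$ lies in a finite-dimensional nondegenerate subspace, whose orthogonal complement is nondegenerate and infinite-dimensional. We write $\psi$ also for the tensor $\bigotimes_j\psi_j$. Then $\partial_{\psi^*}x[\psi]=x$, so a monomial in fresh letters determines its coefficient.

For $u,v\in W$, the linear Hamiltonian vector field $\ell_{u,v}$ acts on letters by
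\[
w\mapsto(-1)^{|u|}\langle v,w\rangle\,u+(-1)^{|v||w|}\langle u,w\rangle\,v ,
\]
and on $F$ by the Leibniz rule for tensor powers. A BD structure is \textbf{covariant} if every $\ell_{u,v}$ is a derivation of $\star$ and commutes with $\ka$. The structures \eqref{eq:std} are covariant.

We treat two situations at once. In each of them we single out some operators on $F$, which we call \textbf{tests}.
\begin{itemize}[leftmargin=2.5em]
\item[(F)] The operad $\oP$ is faithful. A test is $\ad_{q[v\ot\psi]}$, where $q\in\oP(\{0\}\sqcup J,G)$, $v\in W$, and $\psi=(\psi_j)_{j\in J}$ is fresh for $v$.
\item[(C)] The operad $\oP$ is arbitrary. A test is $\ell_{\psi,v}$, where $\psi$ is a single letter fresh for $v$. Here $q$ denotes a formal unit with two legs, gluing with which only renames a leg.
\end{itemize}
Given a family $q=(q_i)_{i\in I}$, let $\Gamma_{q,\psi}\colon A^I\to A$ glue each $q_i$, by its leg $0$, to the leg $i$, and then insert the letters $\psi$ into all the other legs of the $q_i$. Let $D_{v,q,\psi}$ be the product of the tests made from $v_i$, $q_i$ and the corresponding parts of $\psi$.

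\begin{lemma}\label{lem:tests}
Let $U\subset W$ be finite-dimensional.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $\psi$ is fresh for $U$ and for all $v_i$, then $D_{v,q,\psi}=\pm\Gamma_{q,\psi}\partial_v$ on $A_U$. The sign depends only on the degrees of the $v_i$ and $q_i$. The same holds on $A_U^{\ot k}$, where tests and derivatives act by the Leibniz rule.
\item Let $X\in A_U^I$. If for every $q$ there is a family $\psi$, fresh for $U$, with $\Gamma_{q,\psi}X=0$, then $X=0$.
\item Let $X\in A$. If $\partial_vX=0$ for all families $v=(v_i)_{i\in I}$, then $X$ has order less than $\card I$. If $\partial_vX=0$ for every letter $v$ orthogonal to $U$, then $X\in A_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The letters $\psi$ pair to zero with $U$, with the $v_i$ and with each other. So in \eqref{eq:br}, and in the formula for $\ell_{\psi,v}$, only the contractions of a letter $v_i$ with a letter of the original argument survive.

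(2) The insertion of $\psi$ is undone by $\partial_{\psi^*}$. In case (C) this finishes the proof. In case (F), the maps which glue the families $q$ to the legs $I$ are jointly injective on $\hP(I\sqcup[n])$, by faithfulness and induction on $\card I$. They remain so after tensoring with $U^{\ot n}$ and restricting to invariants.

(3) The letters of $X$ span a finite-dimensional space, and every linear functional on a finite-dimensional subspace of $W$ has the form $\langle v,-\rangle$. Both claims thus follow from Euler's formula for homogeneous polynomials. For the second claim, apply it to the letters in a complement of $U$.
\end{proof}

For $\mathbf x=x_1\ot\dots\ot x_k$ with $x_j\in\hP(C_j)$, and $w=w_1\ot\dots\ot w_k$, we write $\mathbf x[w]$ for $x_1[w_1]\ot\dots\ot x_k[w_k]$ times the Koszul sign of this rearrangement. We put $C=C_1\sqcup\dots\sqcup C_k$.

\begin{lemma}\label{lem:symbol}
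In either case (F) or (C), let $\mu\colon F^{\ot k}\to F$ be a linear map of some degree which graded-commutes with all tests. There is a unique family of maps $m\colon\hP(C_1)\ot\dots\ot\hP(C_k)\to\hP(C)$ such that, for every finite-dimensional $U$ and every $w\in U^{\ot C}$,
\[
\mu(\mathbf x[w])-m(\mathbf x)[w]\quad\text{lies in }A_U\text{ and has order less than }\card C .
\]
This family is equivariant. We call it the \textbf{symbol} of $\mu$.
\end{lemma}
\begin{proof}
Put $n=\card C$, and let $X$ be a component of $\mu(\mathbf x[w])$ of fixed order and genus. Tests are homogeneous in the order and the genus. Hence a product of tests which kills $\mathbf x[w]$ also kills $X$. We take $\psi$ fresh for $U$, for the $v_i$ and for the letters of $X$.

If $v$ is orthogonal to $U$, the tests made from $v$ kill $\mathbf x[w]$. Lemma \ref{lem:tests} gives $\partial_vX=0$, and so $X\in A_U$. Any product of $n+1$ tests kills $\mathbf x[w]$, so in the same way $X=0$ if its order exceeds $n$. Thus $\mu(\mathbf x[w])$ is a polynomial in $A_U$ of order at most $n$.

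Now choose a fresh family $\phi=(\phi_c)_{c\in C}$ and put
\[
m(\mathbf x)=\partial_{\phi^*}\,\mu(\mathbf x[\phi]).
\]
By the bound on the order, this element lies in $\hP(C)$. Let $\psi$ be fresh for the span of $\phi,\phi^*$. Commuting $D_{\phi^*,q,\psi}$ with $\mu$, we obtain
\begin{equation}\label{eq:key}
\Gamma_{q,\psi}\,m(\mathbf x)=(-1)^{|\mu||q|}\,\mu(\Gamma_{q,\psi}\,\mathbf x),\qquad |q|=\textstyle\sum_c|q_c| .
\end{equation}
The right-hand side does not involve $\phi$. Given two choices of $\phi$, we can take $\psi$ fresh for both, so Lemma \ref{lem:tests}(2) shows that $m$ does not depend on $\phi$. In particular $m$ is equivariant. Moreover, \eqref{eq:key} holds for every fresh family $\psi$, since $\phi$ may be chosen after $\psi$.

Finally, let $w\in U^{\ot C}$ and $v=(v_i)_{i\in[n]}$ be arbitrary, and let $\psi$ be fresh for $U$ and the $v_i$. The element $\partial_v(\mathbf x[w])$ is a linear combination of relabellings of $\mathbf x$ by bijections $C\to[n]$. Up to an overall Koszul sign, $\partial_v(m(\mathbf x)[w])$ is the same combination of relabellings of $m(\mathbf x)$. By Lemma \ref{lem:tests}(1), equation \eqref{eq:key} and equivariance,
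\[
D_{v,q,\psi}\,\mu(\mathbf x[w])=\pm\mu\big(\Gamma_{q,\psi}\partial_v(\mathbf x[w])\big)=\pm\Gamma_{q,\psi}\,m\big(\partial_v(\mathbf x[w])\big)=D_{v,q,\psi}\big(m(\mathbf x)[w]\big).
\]
By parts (2) and (3) of Lemma \ref{lem:tests}, the difference $\mu(\mathbf x[w])-m(\mathbf x)[w]$ has order less than $n$. Taking $w=\phi$ shows that $m$ is unique.
\end{proof}

\begin{remark}\label{rem:param}
We will also need Lemma \ref{lem:symbol} with parameters. Let $W=W_0\oplus W_1$ be an orthogonal decomposition with $W_0$ finite-dimensional. Let $\Theta\colon A_{W_1}\to A$ graded-commute with the tests whose letters lie in $W_1$. The proof above applies with all $v,\phi,\psi$ taken in $W_1$, and with the order replaced by the number of letters from $W_1$. The letters from $W_0$ are not affected by these tests and become part of the coefficient. So the symbol is a family of maps $\theta\colon\hP(C)\to A^C_{W_0}$.
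\end{remark}

\subsection{From a commutative product to a connected sum}

\begin{theorem}\label{thm:converse}
Let $\oP$ be a faithful modular operad and let $V$ be infinite-dimensional.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Every BD structure $(\star,\ka)$ on $\Fun(\oP,\oE_V)$ preserves polynomials. There is a unique generalized connected sum on $\oP$ whose operations \eqref{eq:std} agree with $\star$ and $\ka$ on monomials, up to terms of lower order. If the BD structure is flat, this connected sum is nondegenerate.
\item $\Fun(\oP,\oE_V)$ admits a flat weighted BD structure if and only if $\oP$ admits a nondegenerate connected sum.
\item The construction of Theorem \ref{thm:DJPP} is a bijection from connected sums on $\oP$ to those weighted BD structures in which $\star$ adds orders and $\ka$ preserves them.
\end{enumerate}
For an arbitrary modular operad $\oP$, the same statements hold for covariant BD structures.
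\end{theorem}
\begin{proof}
(1) The maps $\star$ and $\ka$ commute with tests. In case (F) this follows from \eqref{eq:leib} and the $\ka$-bilinearity of the bracket. In case (C) it is covariance. Let $\#_2$ and $\#_1$ be their symbols. They satisfy (CS1), and the operations \eqref{eq:std} on $A$ are the top-order parts of $\star$ and $\ka$. The operations $d$, $\Delta$ and $(-,-)$ are homogeneous in the order. Taking top-order parts, we see that the operations \eqref{eq:std} satisfy all the identities of a BD structure on $A$.

Evaluate these identities on monomials whose legs $c$ carry the distinct members $\phi_c$ of one fresh family, and compare coefficients. Commutativity gives (CS2). Associativity and $\ka$-bilinearity give (CS3). The part of $d$ which comes from $W$ commutes with the operations \eqref{eq:std} automatically, so the other part shows that $\#_2$ and $\#_1$ are chain maps.

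Next choose two legs $a,b$, and replace the letter $\phi_a$ by $\phi_b^*$. Only the contraction $\iota_{ab}$ is now nonzero, and it leaves a fresh family. So each sum in \eqref{eq:delta} and \eqref{eq:br} has at most one term, and we can again compare coefficients. For example, if $a$ is a leg of $x$ and $b$ a leg of $y$, then \eqref{eq:BD} becomes
\[
\big(\circ_{ab}(x\cs y)\big)[\iota_{ab}(w\ot w')]=\big(\#_1(x\gl ab y)\big)[\iota_{ab}(w\ot w')] .
\]
This is the second case of (CS5a). Putting both $a$ and $b$ on $x$ gives the first case. In the same way, $\Delta\sharp=\sharp\Delta$ gives (CS4), the $\sharp$-bilinearity of the bracket gives (CS5b), and \eqref{eq:leib} gives (CS6).

Suppose that $\ka$ is injective and $\#_1x=0$. By \eqref{eq:key}, $\ka\,\Gamma_{q,\psi}x=\Gamma_{q,\psi}\#_1x=0$. Hence $\Gamma_{q,\psi}x=0$ for all $q$, and $x=0$ by Lemma \ref{lem:tests}(2).

(2) If the BD structure is weighted, then so is its top-order part. Since the weight is $n/2+G+1$, the map $\#_2$ raises the total genus by $1$, and $\#_1$ raises it by $2$. So the symbols form a connected sum, which is nondegenerate in the flat case. The other implication is Theorem \ref{thm:DJPP}.

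(3) A structure of this kind equals its top-order part on $A$, hence on every weight component, hence on $F$. Conversely, the symbols of the operations \eqref{eq:std} are $\#_2$ and $\#_1$.
\end{proof}

\begin{corollary}\label{cor:homotopy}
Let $H(\oP)$ be faithful and $H(V)$ infinite-dimensional. Suppose that $\Fun(\oP,\oE_V)$ is joined to a dg BD algebra by a zigzag of maps which preserve $d$, $\Delta$ and the bracket and are isomorphisms on $d$-cohomology. If $\ka$ is injective on the $d$-cohomology of this algebra, then $H(\oP)$ has a nondegenerate generalized connected sum.
\end{corollary}
\begin{proof}
Cohomology commutes with products, with tensor products and with invariants of finite groups. So the $d$-cohomology is $\Fun(H(\oP),\oE_{H(V)})$ with Barannikov's operations. It inherits a flat BD structure, and Theorem \ref{thm:converse}(1) applies.
\end{proof}

The next two examples show that the assumptions of Theorem \ref{thm:converse} are needed.

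\begin{example}
Faithfulness and covariance cannot both be dropped. Let $W$ be one-dimensional in each degree, with zero differential. Let $\oP([3],0)$ be the sign representation, and let $\oP([3],G)$ be the trivial representation for $G=2,4,\dots$, all in degree $0$. Let all other components, and hence all gluings, be zero. There is no nondegenerate connected sum, because $\#_1$ is equivariant. However, every nonzero $(n,G)$-component of $F$ has countably infinite dimension in each degree. So $\star=0$, together with any degree $0$ injections $\ka$ between consecutive components, is a flat weighted BD structure.
\end{example}

\begin{example}\label{ex:finite}
Part (2) fails for every finite-dimensional $V$. Let $W$ have dimension $N|N$. Put $r=(N+2)^2$, and let $M$ be the irreducible representation of $\Sigma_r$ with a square Young diagram. Let $\oP$ be the free cyclic operad on $M$, placed in genus $0$, with zero self-compositions. It is faithful.

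A Schur functor vanishes on $W$ if its diagram contains the square of side $N+1$ \cite{BR}. The restriction of $M$ to $\Sigma_{r-1}$ has such a diagram, and every tree has a vertex with at most one internal edge. Therefore $\Fun(\oP,\oE_V)=0$. With $\QC$ as in Section \ref{sec:QC}, the faithful operad $\QC\oplus\oP$ has the same functions as $\QC$, and these form a BD algebra. But it has no nondegenerate connected sum, since $M$ does not embed in its component $([r],2)$.
\end{example}

\begin{remark}\label{rem:lit2}
Recovering operadic data by labelling legs with independent vectors of a large symplectic space goes back to Kontsevich \cite{Kon}; see also \cite{CV}. Natural operations on the totalization of a modular operad are studied by Dotsenko, Shadrin, Vaintrob and Vallette \cite{DSVV}. In Lemma \ref{lem:symbol} the operad and the space are fixed, and naturality of the leading term is a conclusion. The proof of Lemma \ref{lem:mult}(1) follows the classical proof that a centroid is commutative. Centroids also govern Poisson structures on certain Lie algebras \cite{Zus} and Poisson brackets on prime associative algebras \cite{FL}. The next theorem is a result of the same kind.
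\end{remark}

\subsection{Terms of lower order}

In this subsection $\oP$ is faithful. Let $A'$ be the span of all brackets of polynomials, and define $A'_U\subset A_U$ in the same way. The centroid acts on $A$ through the coefficients of monomials.

\begin{lemma}\label{lem:unary}
Let $W=W_0\oplus W_1$ be as in Remark \ref{rem:param}. Let $\Theta\colon A_{W_1}\to A$ graded-commute with $\ad_X$ for all $X\in A_{W_1}$, and let $\theta$ be its symbol. Then
\[
\Theta(x[w])=\theta(x)[w]+c(x[w]),
\]
where $c$ takes values in $A_{W_0}$ and vanishes on $A'_{W_1}$ and on $K$.
\end{lemma}
\begin{proof}
By Remark \ref{rem:param}, $\Theta=\sum_{j\ge0}\Theta_j$, where $\Theta_j$ lowers the number of letters from $W_1$ by $j$, and $\Theta_0$ is given by $\theta$. Each $\Theta_j$ graded-commutes with all $\ad_X$. The symmetry of the bracket gives
\[
(Y,\Theta_jX)=\pm\Theta_j(X,Y)=\pm(X,\Theta_jY).
\]
Let $j>0$ and take $Y=q[v\ot\psi]$, where $\psi=(\psi_l)_{l\in J}$ is fresh for $v$ and for the letters of $X$ and $\Theta_jX$. Every term on the left contains each $\psi_l$ once. The element $\Theta_jY$ has at most $\card J$ letters from $W_1$, and the bracket with $X$ removes one of them. So the terms on the right contain fewer than $\card J$ of the letters $\psi_l$, and both sides vanish.

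By Lemma \ref{lem:tests}, $\Theta_jX\in A_{W_0}$. It follows that $\Theta_j(X,X')=\pm(X,\Theta_jX')=0$. Put $c=\sum_{j>0}\Theta_j$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\oP$ be faithful and $V$ infinite-dimensional. Let $(\star,\ka)$ be a flat BD structure on $\Fun(\oP,\oE_V)$, with top-order part \eqref{eq:std}.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The map $\ka-\sharp$ sends $A$ to $K$ and vanishes on $A'$.
\item There are a map $A\to Z(\oP)$, $Y\mapsto\lambda_Y$, of degree $0$ and vanishing on $A'$, and a map $\varepsilon\colon A'\to A/K$ of degree $-1$, both linear, such that for all $Y,Z\in A$
\[
Y\star Z\equiv YZ+\lambda_YZ+(-1)^{|Y||Z|}\lambda_ZY+\varepsilon\big((Y,Z)\big)\pmod K .
\]
\item If $\oP$ is concentrated in even degrees, then $\varepsilon=0$. In particular, $Y\star Z\equiv YZ$ modulo $K$ for $Y,Z\in A'$.
\end{enumerate}
\end{theorem}
\begin{proof}
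Part (1) is Lemma \ref{lem:unary} with $W_0=0$. For the rest, put $\mu(Y,Z)=Y\star Z-YZ$. This operation on $A$ is graded-symmetric, commutes with all $\ad_X$, preserves each $A_U$, and strictly lowers the total order.

\textbf{The map $\lambda$.} Let $Y\in A_U$, with $U$ finite-dimensional and nondegenerate. Apply Lemma \ref{lem:unary} to $\mu(Y,-)$, with $W_0=U$. The symbol is
\[
\lambda_Y(x)=\partial_{\phi^*}\mu(Y,x[\phi])\in A_U^C ,
\]
where $\phi$ is any family fresh for $U$. It does not depend on $\phi$, and hence not on $U$. The lemma gives
\begin{equation}\label{eq:lambda}
\mu(Y,E)=\lambda_YE\qquad\text{for }E\in A'_{U^\perp}.
\end{equation}
Now apply the same lemma to $\mu(x[\phi],-)$, with $W_0$ spanned by $\phi,\phi^*$, and let $Y$ be a monomial. The symbol term has as many letters from $W_1$ as $Y$ does. Since $\mu$ lowers the order, it has fewer than $\card C$ letters from $W_0$, and so $\partial_{\phi^*}$ kills it. Thus $\lambda_Y(x)=\pm\partial_{\phi^*}c(Y)$. This shows that $\lambda_Y(x)\in A^C_U\cap A^C_{W_0}=\hP(C)$, and that $\lambda_Y=0$ when $Y$ is a bracket.

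The map $x[w]\mapsto\lambda_Y(x)[w]$ is the top-order part of $\mu(Y,-)$ on $A_{U^\perp}$, so it graded-commutes with all $\ad_X$ there. Evaluating on monomials with a single nonzero contraction, as in the proof of Theorem \ref{thm:converse}, we get $\lambda_Y\in Z(\oP)$.

\textbf{Two identities.} Let $W=W_0\oplus W_1$ be as in Remark \ref{rem:param}. Take $X,Y,Z\in A_{W_1}$ and $B,B'\in A_{W_0}$, and put $E=(B,B')$. Define
\[
\Theta\colon A_{W_1}\to A,\qquad\Theta(T)=\mu(B',BT)-B\,\mu(B',T).
\]
We write this and the following formulas for $X,B$ odd and $Y,Z,B'$ even. They are multilinear, so for other parities one only inserts the Koszul signs. The map $\Theta$ satisfies the hypothesis of Lemma \ref{lem:unary}.

For even $T$, the Leibniz rule gives $\ad_{ZB}T=Z(B,T)-B(Z,T)$. Since $\mu$ commutes with $\ad_B$ and $\ad_Z$,
\[
\ad_{ZB}\,\mu(B',Y)=Z\,\mu(E,Y)-B\,\mu\big(B',(Y,Z)\big).
\]
Since $\mu$ also commutes with $\ad_{ZB}$, the same element equals $\mu(ZE,Y)-\mu\big(B',B(Y,Z)\big)$. Together with \eqref{eq:lambda}, this gives
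\begin{equation}\label{eq:one}
\mu(Y,ZE)=Z\,\lambda_YE+\Theta\big((Y,Z)\big).
\end{equation}
Next, $\ad_{XE}T=(X,T)E$ for even $T\in A_{W_1}$. Apply this operator to $\mu(Y,Z)$, and use \eqref{eq:one} and the Jacobi identity:
\begin{align*}
\big(X,\mu(Y,Z)E\big)&=\mu\big(Z,(X,Y)E\big)+\mu\big(Y,(X,Z)E\big)\\
&=(X,Y)\,\lambda_ZE+(X,Z)\,\lambda_YE+\Theta\big((X,(Y,Z))\big)\\
&=\Big(X,\;Y\lambda_ZE+Z\lambda_YE+\Theta\big((Y,Z)\big)\Big).
\end{align*}
This holds for all $X\in A_{W_1}$. By Lemma \ref{lem:tests}, the two elements bracketed with $X$ agree modulo $A_{W_0}$.

Assume that $E$ has no constant term. For a monomial $Y$ of positive order, Lemma \ref{lem:mult}(1) gives $Y\lambda_ZE=\lambda_Z(YE)=(\lambda_ZY)E$. For constant $Y$, the first and last of these lie in $A_{W_0}$. So if we put
\[
\nu(Y,Z)=\mu(Y,Z)-\lambda_YZ-(-1)^{|Y||Z|}\lambda_ZY\in A_{W_1},
\]
we obtain
\begin{equation}\label{eq:two}
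\nu(Y,Z)\,E\equiv\Theta\big((Y,Z)\big)\pmod{A_{W_0}} .
\end{equation}

\textbf{The map $\varepsilon$.} Let $e=q\gl ab q'$ be a composite with at least one leg. Let $(\phi,\psi,\psi')$ be a family fresh for the polynomials under consideration, with $\phi$ a single letter. Let $W_0$ be spanned by this family and its duals. Take
\[
B=q[\phi^*\ot\psi],\qquad B'=q'[\phi\ot\psi'],\qquad\text{so that}\qquad E=\pm e[\psi\ot\psi'] ,
\]
where $\phi^*$ and $\phi$ sit at the legs $a$ and $b$. By Lemma \ref{lem:mult}(3), a polynomial $T$ such that $TE\in A_{W_0}$ for all these choices is constant.

Suppose that $\sum_i(Y_i,Z_i)=0$. By \eqref{eq:two}, $T=\sum_i\nu(Y_i,Z_i)$ has this property, and so lies in $K$. Hence $\varepsilon\big((Y,Z)\big)=\nu(Y,Z)$ defines a map $A'\to A/K$. This proves (2).

Finally, let $\oP$ be concentrated in even degrees. Then $B$ is odd and $B'$ is even, so $\Theta$ is odd. Its symbol $\theta(x)\in A^C_{W_0}$ is odd as well, and therefore each of its terms contains an odd letter from $W_0$. By Lemma \ref{lem:unary}, the same is true of $\Theta\big((Y,Z)\big)$. No term of $\nu(Y,Z)E$ contains such a letter. So \eqref{eq:two} gives $\nu(Y,Z)E\in A_{W_0}$ for all $e$, and $\nu(Y,Z)\in K$. This proves (3).
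\end{proof}

\begin{remark}
The theorem does not say which pairs $(\lambda,\varepsilon)$ and which constant terms occur, but neither correction can be omitted. Start from a nondegenerate connected sum.

Adjoin to $\oP$ a scalar $\epsilon$ of degree $-1$ and genus $2$, with $\epsilon^2=0$, and put $Y\star Z=YZ+\epsilon(Y,Z)$. This product is associative because the bracket is a biderivation. It satisfies \eqref{eq:leib} by the Jacobi identity, and \eqref{eq:BD} because $\Delta$ is a derivation of the bracket. So it defines a flat weighted BD structure with $\varepsilon\neq0$, as soon as some bracket is not constant.

Next, let $c$ be a closed constant of degree $0$. Let $f\colon F\to\Bbbk$ be a functional of degree $0$ which kills constants, brackets and the images of $d$ and $\Delta$. Transporting \eqref{eq:std} along $X\mapsto X+f(X)c$ gives a flat BD structure with $\lambda_Y=f(Y)\,c\cs-$.
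\end{remark}

\subsection{Examples}

We keep the assumption that $V$ is infinite-dimensional.

\subsubsection[The operad QC]{The operad $\QC$}\label{sec:QC}

The quantum closed operad has one generator $C^g$ for each set $C$ and each integer $g\ge0$ with $2g+\card C>2$. It is placed in genus $G=2g+\card C/2-1$ and represents a closed surface with $g$ handles and punctures $C$. The standard connected sum is $C^g\cs D^{g'}=(C\sqcup D)^{g+g'}$, $\#_1C^g=C^{g+1}$. The space $F$ consists of series in the elements $\sharp^gw$, where $w\in\mathrm{Sym}^nW$ and the weight $n+2g$ is at least $3$ \cite[Section 3.6]{DJPP}. The operad is faithful, since a composite of generators is a generator.

\begin{theorem}
Every flat weighted BD structure on $\Fun(\QC,\oE_V)$ has the form $Y\star Z=\alpha YZ$, $\ka=\alpha\sharp$ for some $\alpha\in\Bbbk^\times$.
\end{theorem}
\begin{proof}
Let $(\#_2',\#_1')$ be the symbol of the structure. On each generator, $\#_1'$ is a multiple of $\#_1$. By (CS5b), the factors for $x$, $y$ and $x\gl ab y$ coincide. Every generator without legs is a composite, so $\#_1'=\alpha\#_1$ for a single $\alpha\neq0$. Lemma \ref{lem:mult}(2) and (CS6) then give $\#_2'=\alpha\#_2$. After rescaling we may assume that $\alpha=1$.

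We claim that every $\sharp^gw$ of weight at least $4$ lies in $A'$. Let $(\phi,\psi)$ be a fresh pair of letters. For $g\ge1$ we have $\sharp^gw=\pm(\sharp\phi^*,\sharp^{g-1}w\phi)$. For $g=0$, we may assume that $w=w'w''$, with both factors of order at least $2$. Then
\[
(w'\phi^*,w''\phi)=\pm w\pm\phi\phi^*u,\qquad\phi\phi^*u=\pm(\phi\phi^*\psi^*,u\psi),
\]
where $u$ is the bracket of $w'$ and $w''$ in $\mathrm{Sym}\,W$. This proves the claim.

By Theorem \ref{thm:lower}(1), $\ka=\sharp$ in weights at least $4$. The same holds in weight $3$, because there are no constants of weight $5$. Let $Y,Z$ be monomials of fixed weight, and put $\mu(Y,Z)=Y\star Z-YZ$. By Theorem \ref{thm:lower}(3), $\sharp^2\mu(Y,Z)=\mu(\sharp Y,\sharp Z)$ is constant, and hence so is $\mu(Y,Z)$. For a third such monomial $T$, associativity now gives $\mu(Y,Z)T\equiv Y\mu(Z,T)$ modulo $K$. Taking $T\ne0$ of higher order than $Y$, we conclude that $\mu(Y,Z)=0$.
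\end{proof}

\subsubsection[The operad QO]{The operad $\QO$}

The quantum open operad has a basis of oriented surfaces with $g$ handles and $b$ boundary circles, where $G=2g+b-1$. The legs lie on the boundary and form a cyclic word on each circle. The standard $\#_2$ is the connected sum of surfaces, and $\#_1$ adds a handle. Let $t=(a_1a_2a_3)$ be a disc with three legs. Gluing $t$ replaces one leg by two consecutive legs. This is injective on the basis, so $\QO$ is faithful.

\begin{lemma}
On elements with legs, every connected sum $(\#_2',\#_1')$ on $\QO$ is a scalar multiple of the standard one.
\end{lemma}
\begin{proof}
Let $t'$ be a second such disc, with a leg $0$. By (CS5b), $(\#_1't)\gl{a_1}0t'=t\gl{a_1}0\#_1't'$. On every surface on the right, $a_2$ is directly followed by $a_3$. Hence the same holds on every surface in $\#_1't$. By cyclic symmetry, $(a_1a_2a_3)$ is a whole boundary circle of each of these surfaces. They have $G=2$, so $\#_1't=(\alpha\#_1+\beta\xi^2)t$, where $\xi$ adds an empty circle.

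By (CS5b) and the injectivity of gluing $t$, we get $\#_1'=\alpha\#_1+\beta\xi^2$ on all elements with legs. Lemma \ref{lem:mult}(2) gives
\[
\#_1(x\csp y)=(\alpha\#_1+\beta\xi^2)(x\cs y).
\]
All surfaces on the left have a handle, while $\xi^2(t\cs t')$ has none. So $\beta=0$ and $\#_2'=\alpha\#_2$.
\end{proof}

By Theorem \ref{thm:lower}, every flat weighted BD structure for $\QO$ is therefore a multiple of the one in \cite{DJPP}, modulo constants, on elements of $A'$ without constant term.

\subsubsection{Moduli spaces of curves}

Let $\overline{\mathcal H}(C,G)=H_{-\bullet}(\overline{\mathcal M}_{G,C};\Bbbk)$ be the homology of the Deligne--Mumford spaces \cite{GK}. Let $\mathcal H(C,G)=H_{-\bullet}(\mathrm{Mod}_{G,C};\Bbbk)$ be the homology of the mapping class groups of surfaces with parametrized boundary circles labelled by $C$. In both cases $G$ is the genus of the surface.

\begin{theorem}\label{thm:moduli}
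Neither $\Fun(\overline{\mathcal H},\oE_V)$ nor $\Fun(\mathcal H,\oE_V)$ admits a flat BD structure, weighted or not.
\end{theorem}
\begin{proof}
Let $t_s$ be the class of a point in genus $s$ with three legs, and put $t=t_0$. Gluing $t$ is undone by forgetting a marked point, or by capping a boundary circle. So both operads are faithful. By Theorem \ref{thm:converse}(1), it suffices to show that every generalized connected sum on them is degenerate.

Write $\#_1t=\sum_sc_st_s$. By (CS5a) and (CS5b), $(\#_1t)\gl ab t=\circ_{ab}(t\cs t)$. A self-composition has no component of genus $0$, so $c_0=0$.

Consider $\overline{\mathcal H}$ and fix $s\ge1$. Let $x$ be the fundamental class of $\overline{\mathcal M}_{0,4}$, let $a,b$ be two of its legs, and let $z\in H_2(\overline{\mathcal M}_{s,4})$ be the genus $s$ component of $\#_1x$. Label the legs of $t$ and $t_s$ by $0,e,f$. By (CS5b),
\[
z\gl a0t=c_s\,x\gl a0t_s .
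\]
Let $\mathbb L_a,\mathbb L_b$ be the cotangent line bundles at the marked points. They are compatible with gluing and have degree $1$ on $\overline{\mathcal M}_{0,4}$. Pairing with $c_1(\mathbb L_b)$ therefore gives $\int_zc_1(\mathbb L_b)=c_s$.

Next pair with the divisor of curves on which $e$ and $f$ lie alone on a rational tail. Gluing $t$ identifies this divisor with $\overline{\mathcal M}_{s,4}$, and its normal bundle is $\mathbb L_a^{-1}$. So the left-hand side gives $-\int_zc_1(\mathbb L_a)$. If we represent $t_s$ by a smooth curve, the cycle on the right does not meet the divisor. Thus $\int_zc_1(\mathbb L_a)=0$. Exchanging $a$ and $b$, we get $c_s=0$. Hence $\#_1t=0$.

Now consider $\mathcal H$. Let $x\in H_1(\mathrm{Mod}_{0,3};\Bbbk)=\Bbbk^3$ be nonzero, and let $y\neq0$ be obtained by gluing $t$ to each of its three legs. By (CS5b), $\#_1^3y$ is obtained by gluing $\#_1t$ to each leg of $x$. Since $c_0=0$, it has components only in genus $G\ge3$. In these genera the first homology of the mapping class group vanishes \cite[Theorem 5.2]{FM}. So $\#_1^3y=0$.
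\end{proof}

Let $\oP$ be any dg modular operad with cohomology $\overline{\mathcal H}$ or $\mathcal H$, and let $H(V)$ be infinite-dimensional. Theorem \ref{thm:model} provides a BD algebra quasi-isomorphic to $\Fun(\oP,\oE_V)$. By Corollary \ref{cor:homotopy} and the proof above, there is no such algebra with $\ka$ injective on $d$-cohomology.

\end{document}
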